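\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{NB}{Remark}[section]
\newtheorem{assume}{Assumption}[section]

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ox}{\otimes}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\vrho}{\varrho}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[Dirac operators on normal homogeneous spaces]{Dirac operators on normal
homogeneous spaces, their first eigenvalue and coherent states}
\author{Claude}
\date{Autonomous unpublished manuscript}
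\subjclass[2020]{Primary 53C27; Secondary 53C30, 58J50}

\begin{abstract}
Let $M=G/H$ be a compact normal homogeneous spin manifold and $D^t$ the Dirac
operator of the connection $\nabla^t$ on the line through the canonical ($t=0$)
and the Levi-Civita connection ($t=1/2$). Agricola deduced from the
Kostant--Parthasarathy formula that
$(D^{1/3})^2\geq c:=|\vrho_\g|^2-|\vrho_\h|^2$. We prove
$(D^t)^2\geq\min\{9t^2,3(1-t),9(1-t)^2\}\,c$ for $0<t<1$, the largest range in
which a positive bound exists. This estimate is sharp for
$t\leq(\sqrt{13}-1)/6$ and for $t\geq 2/3$. In between, we determine the optimal
coefficient of $c$ when an error proportional to the scalar curvature of
$\nabla^0$ is allowed. For the Riemannian Dirac operator we obtain
$(D^{1/2})^2\geq\frac12\|T\|^2+\frac1{16}\Scal^0$, where $T$ is the torsion of
$\nabla^0$ and the constant $\frac12$ is best possible. As an application, we
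find the asymptotics of the first eigenvalue of $D^t$, $0\leq t\leq1$, on the
full flag manifolds of $\SU(N)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\noindent
This paper extends the eigenvalue estimate for Kostant's cubic Dirac operator to
the whole family of Dirac operators to which it belongs. Consider a compact spin
manifold $M=G/H$ with a normal homogeneous metric, the decomposition
$\g=\h\oplus\m$, and the connections
\[
\nabla^t_XY\ =\ \nabla^0_XY+t\,[X,Y]_\m .
\]
Write $T$ and $\Scal^0$ for the torsion and the scalar curvature of the
canonical connection $\nabla^0$, $D^t$ for the Dirac operator of $\nabla^t$, and
$\Lambda(t)$ for the smallest eigenvalue of $(D^t)^2$. In \cite{Agr03},
I.~Agricola computed $(D^t)^2$, identified $D^{1/3}$ with the operator of
B.~Kostant \cite{Kos99}, and concluded that
\begin{equation}\label{Agricola}
\Lambda(1/3)\ \geq\ c\ :=\ |\vrho_\g|^2-|\vrho_\h|^2 ,
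\end{equation}
where $\vrho_\g,\vrho_\h$ are the half sums of positive roots. For $t\neq1/3$,
her formula contains a first order operator which is not a Casimir operator. The
article closes with the problem of relating \eqref{Agricola} to the other values
of $t$, in particular to the Riemannian Dirac operator $D^{1/2}$.

Our first result (Theorem~\ref{thm-A}) is the estimate
\[
\Lambda(t)\ \geq\ \min\big\{9t^2,\ 3(1-t),\ 9(1-t)^2\big\}\cdot c
\qquad(0\leq t\leq1).
\]
It is sharp for $t\leq t_0:=(\sqrt{13}-1)/6=0.434\ldots$ and for $t\geq2/3$, and
we describe the equality cases. It follows that $D^t$ is invertible on all non
flat normal homogeneous spaces if and only if $0<t<1$, and that the bound
$\Lambda(t)\geq c$ holds on all of them if and only if $1/3\leq t\leq 2/3$.

The second result (Theorem~\ref{thm-B}) gives the optimal coefficient of $c$ for
every $t\in[0,1]$, at the price of an error term on the interval $(t_0,2/3)$.
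Set
\begin{equation}\label{def-f}
f(t)\ :=\ \begin{cases}
9t^2, & 0\leq t\leq 4/9,\\
8(3t-1)(2-3t), & 4/9\leq t\leq 5/9,\\
9(1-t)^2, & 5/9\leq t\leq1 .
\end{cases}
\end{equation}
Then $\Lambda(t)\geq f(t)\,c-\epsilon(t)\,\Scal^0$ with explicit numbers
$0\leq\epsilon(t)\leq1$, and no estimate of this form holds with a larger
coefficient than $f(t)$. On the segment from the canonical to the Levi-Civita
connection, this implies the optimal inequality
$\Lambda(t)\geq\frac14f(t)\|T\|^2$. For the Riemannian Dirac operator we get
\[
\Lambda(1/2)\ \geq\ \frac12\,\|T\|^2+\frac1{16}\,\Scal^0 .
\]
For comparison, Friedrich's bound \cite{Fri80} in dimension $n$ is
$\frac{n}{n-1}\big(\frac38\|T\|^2+\frac14\Scal^0\big)$. On the full flag
manifolds of $\SU(N)$ we show that $\Lambda(t)/c\to f(t)$ as $N\to\infty$. Thus
$\Lambda(1/2)$ is asymptotic to one third of the Riemannian scalar curvature
there, while Friedrich's inequality gives one quarter. We expect that the error
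term can be dropped, but we have not proved this (Remark~\ref{open}).

Let us describe what was known. The estimates of Agricola, Friedrich and Kassuba
\cite{AFK08} and of Agricola, Becker-Bender and Kim \cite{ABK13} hold for all
connections with parallel skew torsion, and they concern $D^{1/3}$. They start
from the Schr\"odinger--Lichnerowicz formula with torsion (\cite{Bis89},
\cite{AF04}). S.~Goette gave an estimate for normal metrics in
\cite[Lemma 1.17]{Goe99}, which is not sharp according to \cite{Agr06}. In
\cite{Goe07} he found $\Lambda(t)$ near $t=1/2$ on
$\mathrm{SO}(5)/\mathrm{SO}(3)$ by treating $D^t$ as a bounded perturbation of
$D^{1/3}$. In a similar way, S.~Afentoulidis-Almpanis \cite{Afe22} proved for
pairs of equal rank that the kernel of $D^t$, also with twisted coefficients, is
constant for $0<t<2/3$. On spinors, this perturbation argument gives
$\Lambda(t)\geq(1-|3t-1|)^2c$ for $0\leq t\leq2/3$. It thus covers the part
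$t\leq1/3$ of our first estimate, but yields only $c/4$ at $t=1/2$ and nothing
for $t\geq2/3$. Exact results are available for symmetric spaces (J.-L.~Milhorat
\cite{Mil05}, \cite{Mil19}) and, for all $t$, on $\SU(3)$ (A.~Lai and K.~Teh
\cite{LT12}).

In Section~\ref{family} we isolate the term of $(D^t)^2$ that has to be
controlled. In Section~\ref{coherent} we realize it as the compression of an
operator on the spin module of the full Lie algebra $\g$ and estimate it by
means of coherent states. This technique is borrowed from the work of E.~Lieb
\cite{Lie73} and B.~Simon \cite{Sim80} on quantum spin systems. The two theorems
are proved in Section~\ref{estimates}. Section~\ref{examples} contains the
examples showing that the constants are optimal and that the metric has to be
assumed normal.

\section{The family $D^t$ on a normal homogeneous space}\label{family}

\begin{assume}\label{standing}
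$G$ is a compact connected Lie group, $H$ is a closed subgroup, and
$\lan\,,\ran$ is an $\mathrm{Ad}(G)$ invariant positive definite inner product
on $\g$. The space $M=G/H$ carries the metric induced on $\m=\h^\perp$ and a
spin structure given by a lift $H\to\mathrm{Spin}(\m)$ of the isotropy
representation.
\end{assume}

\noindent
We do not require $G$ to be semisimple or to act effectively, nor $H$ to be
connected. Fix orthonormal bases $Z_j$ of $\m$ and $X_a$ of $\h$, and let $E_A$
run through their union. The torsion of $\nabla^0$ is the $3$-form
$T(X,Y,Z)=-\lan[X,Y],Z\ran$ on $\m$, and
\[
\|T\|^2=\sum_{i<j<k}T(Z_i,Z_j,Z_k)^2,\qquad
\Scal^0=\sum_{i,j}\big|[Z_i,Z_j]_\h\big|^2=\sum_{a,j}\big|[X_a,Z_j]\big|^2 .
\]
The Riemannian scalar curvature and the constant $c$ are given by
(\cite[Sections 2 and 3.3]{Agr03}, \cite{Kos99})
\begin{equation}\label{constants}
\Scal\ =\ \Scal^0+\frac32\|T\|^2,\qquad c\ =\ \frac18\Scal^0+\frac14\|T\|^2 .
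\end{equation}
Hence $c>0$ unless $M$ is flat.

We regard a weight $\nu$ as a vector in the Lie algebra of a maximal torus, whose
elements $X$ act on the weight space by $i\lan\nu,X\ran$. We abbreviate
$\vrho=\vrho_\g$. On the irreducible module $V_\lambda$ of highest weight
$\lambda$ and on its dual, the Casimir operator $-\sum E_A^2$ is the scalar
\[
\Omega_\lambda\ =\ |\lambda|^2+2\lan\lambda,\vrho\ran .
\]
Clifford multiplication satisfies $Z\cdot Z=-|Z|^2$, and $\Delta$ denotes the
spin module of $\m$. For any $X\in\g$, put
\[
Y(X)\ :=\ \frac14\sum_{j,k}\lan[X,Z_j],Z_k\ran\,Z_j\cdot Z_k .
\]
For $X\in\h$, this is the isotropy action on $\Delta$. By the Peter--Weyl
theorem, the space of square integrable spinor fields is the Hilbert sum of the
spaces $V^*\ox(V\ox\Delta)^H$, where $(\pi,V)$ runs through the irreducible
unitary representations of $G$. We always write $V=V_\lambda^*$. The covariant
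derivative $\nabla^t_Z$ becomes $\pi(Z)+tY(Z)$, and $D^t$ acts on the block
$(V\ox\Delta)^H$ as the Hermitian operator
\[
D^t\ =\ \sum_j Z_j\cdot\big(\pi(Z_j)+t\,Y(Z_j)\big)
\ =\ \sum_j\pi(Z_j)\ox Z_j-\frac{3t}2\,T .
\]
Every $\psi$ in this block satisfies
\begin{equation}\label{invariance}
\pi(X)\psi\ =\ -Y(X)\psi\qquad\text{for }X\in\h .
\end{equation}
The spinors in the block $\lambda=0$ are called \emph{constant}. We shall use
the following formula, which holds for all ranks and dimensions.

\begin{thm}[{\cite[Section 2]{Kos99}, see also \cite{Goe99}, \cite{Agr03}}]
\label{Kostant}
On all of $V\ox\Delta$, one has
\[
(D^{1/3})^2\ =\ \Omega_\lambda+c+\sum_a\big(\pi(X_a)+Y(X_a)\big)^2 .
\]
\end{thm}

\noindent
Define two Hermitian operators by
\[
C\ :=\ -\sum_aY(X_a)^2,\qquad P\ :=\ \sum_A\pi(E_A)\ox Y(E_A).
\]
The sum in $P$ runs over all of $\g$. On spinor fields, $4(P-C)$ is the first
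order operator $\mathcal D$ of \cite{Agr03}, and the next identity is a
rearrangement of Agricola's formula for $(D^t)^2$. Throughout the paper,
\[
\tau\ :=\ 3t-1 .
\]

\begin{prop}\label{square}
One has $T^2=4(c-C)$. On $(V\ox\Delta)^H$, moreover,
$0\leq C\leq\min\{c,\Omega_\lambda\}$ and
\[
(D^t)^2\ =\ \Omega_\lambda-2\tau P-\tau^2C+9t^2c .
\]
\end{prop}

\begin{proof}
The first identity is Theorem~\ref{Kostant} for the trivial representation, and
it implies $C\leq c$. By \eqref{invariance},
$(C\psi,\psi)=\sum\|\pi(X_a)\psi\|^2\leq\Omega_\lambda\|\psi\|^2$. The Clifford
relations give $T\cdot Z_j+Z_j\cdot T=4Y(Z_j)$. Using \eqref{invariance} again,
we get $D^{1/3}T+TD^{1/3}=4(P-C)-T^2$. Since $D^t=D^{1/3}-\frac\tau2T$,
\[
(D^t)^2\ =\ \Omega_\lambda+c-2\tau(P-C)+(2\tau+\tau^2)(c-C),
\]
which is the claim.
\end{proof}

\section{Coherent states and the operator $P$}\label{coherent}

\subsection{Operators defined by symbols}
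In this subsection, $\g$ may be any compact Lie algebra with an invariant inner
product, and $y$ is a unitary representation of $\g$ on a multiple $\Sigma$ of
$V_\vrho$. Let $K$ be the simply connected group with Lie algebra $[\g,\g]$. It
acts on $\g$ and on $\Sigma$. Let $\Pi$ be the orthogonal projection of $\Sigma$
onto its highest weight space, and $\Pi_g=g\Pi g^{-1}$. For a smooth function
$F$ on $K$ with values in $\mathbb C$ or in $\mathrm{End}(V)$, set
\[
\Op(F)\ :=\ \dim V_\vrho\int_KF(g)\ox\Pi_g\,dg ,
\]
with the Haar measure of mass one. Schur's lemma gives $\Op(1)=1$, and $F\geq0$
implies $\Op(F)\geq0$.

Extend $\lan\,,\ran$ complex bilinearly and choose root vectors with
$e_{-\alpha}=\bar e_\alpha$ and $\lan e_\alpha,e_{-\alpha}\ran=1$. Then
$[e_\alpha,e_{-\alpha}]=i\alpha$. For $X\in\g$, consider the functions
\[
\xi_X(g):=\lan X,g\vrho\ran,\qquad
w_X(g):=\sum_{\alpha>0}\lan\alpha,\vrho\ran\,|\lan X,ge_\alpha\ran|^2 .
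\]
Formulas like the first two below are familiar in Berezin--Toeplitz quantization
(\cite{Lie73}, \cite{Sim80}, \cite{Tuy87}). We prove them because we need the
exact constants. The norm of $\ad X$ is the Hilbert--Schmidt norm on $\g$.

\begin{lem}\label{symbols}
For all $X\in\g$ and every highest weight vector $v\in\Sigma$ of length one,
\begin{enumerate}
\item $y(X)=3i\,\Op(\xi_X)$,
\item $9\,\Op(\xi_X^2)=-y(X)^2+3\,\Op(w_X)$,
\item $\xi_X(g)^2+w_X(g)=\|y(X)gv\|^2$,
\item $w_X\leq\frac14\|\ad X\|^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Expanding $g^{-1}X$ in root vectors, we find
\begin{equation}\label{expansion}
y(g^{-1}X)\Pi\ =\ i\,\xi_X(g)\,\Pi
+\sum_{\alpha>0}\lan X,ge_\alpha\ran\,y(e_{-\alpha})\Pi .
\end{equation}
Since $\|y(e_{-\alpha})v\|^2=\lan\alpha,\vrho\ran$, this proves (3). Now view
$e_{-\alpha}$, $\alpha>0$, as a left invariant complex vector field on $K$.
Because $\Pi\,y(e_{-\alpha})=0$, we have
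$e_{-\alpha}(\Pi_g)=g\,y(e_{-\alpha})\Pi g^{-1}$. Furthermore,
\[
e_{-\alpha}\big(\lan X,ge_\alpha\ran\big)=-i\lan X,g\alpha\ran,\qquad
e_{-\alpha}(\xi_X)=i\lan\alpha,\vrho\ran\lan X,ge_{-\alpha}\ran .
\]
Conjugate \eqref{expansion} by $g$, multiply by a scalar function $F$ and
integrate by parts. As the positive roots add up to $2\vrho$, the result is
\[
y(X)\,\Op(F)\ =\ 3i\,\Op(\xi_XF)
-\sum_{\alpha>0}\Op\big(\lan X,ge_\alpha\ran\,e_{-\alpha}(F)\big).
\]
The choices $F=1$ and $F=\xi_X$ give (1) and (2). Both sides of (4) are additive
over the simple ideals of $\g$. On a simple ideal with highest root $\theta$, one
has $w_X\leq\frac12\lan\theta,\vrho\ran|X|^2$ and
$\|\ad X\|^2=\Omega_\theta|X|^2\geq2\lan\theta,\vrho\ran|X|^2$.
\end{proof}

\noindent
The weights $\nu$ of $V_\lambda$ satisfy
$\lan\nu,\vrho\ran\leq\lan\lambda,\vrho\ran$ and $|\nu|\leq|\lambda|$. Therefore,
on $V=V_\lambda^*$,
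\begin{equation}\label{pointwise}
i\pi(g\vrho)\ \leq\ \lan\lambda,\vrho\ran,\qquad
i\pi(\eta)\ \leq\ |\lambda|\,|\eta|\qquad(g\in K,\ \eta\in\g).
\end{equation}

\begin{lem}\label{tensor}
The operator $\hat P:=\sum_A\pi(E_A)\ox y(E_A)$ on $V_\lambda^*\ox\Sigma$
satisfies $\hat P\leq3\lan\lambda,\vrho\ran$. The Casimir operator of
$V_\lambda^*\ox\Sigma$ equals $\Omega_\lambda+3|\vrho|^2-2\hat P$, and it is
bounded below by $|\lambda|^2-4\lan\lambda,\vrho\ran+3|\vrho|^2$.
\end{lem}

\begin{proof}
Lemma~\ref{symbols}~(1) gives $\hat P=3\,\Op(i\pi(g\vrho))$, so the first claim
follows from \eqref{pointwise}. For the others, expand
$-\sum(\pi(E_A)+y(E_A))^2$ and use $\Omega_\vrho=3|\vrho|^2$.
\end{proof}

\subsection{The spin module of $\g$ and two bounds for $P$}
We return to $M=G/H$. Let $W$ be the complexified Clifford algebra of $\h$, with
the ordered monomials in the $X_a$ as an orthonormal basis, and let
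$\varepsilon$ be its parity operator. Then
\[
\Sigma\ :=\ \Delta\ox W
\]
is a unitary Clifford module for $\g$, on which $Z\in\m$ acts by
$Z\ox\varepsilon$ and $X\in\h$ acts by left multiplication on $W$. By a theorem
of Kostant \cite{Kos97}, the representation
\[
y(X)\ :=\ \frac14\sum_{A,B}\lan[X,E_A],E_B\ran\,E_A\cdot E_B
\]
of $\g$ on any such module is a multiple of $V_\vrho$. For the same reason, the
corresponding representation $y_\h$ of $\h$ on $W$ is a multiple of the
irreducible $\h$-module of highest weight $\vrho_\h$. For $X\in\h$ and $Z\in\m$,
\begin{equation}\label{y-split}
y(X)=Y(X)\ox1+1\ox y_\h(X),\qquad
y(Z)=Y(Z)\ox1+\frac12\sum_{j,a}\lan[Z,Z_j],X_a\ran\,Z_j\ox\varepsilon X_a .
\end{equation}
From now on, fix a unit vector $\psi\in(V\ox\Delta)^H$ and write
\[
\Psi:=\psi\ox1\in V\ox\Sigma,\qquad p:=(P\psi,\psi),\qquad
\gamma:=(C\psi,\psi).
\]
The second summands in \eqref{y-split} map $\Psi$ into the orthogonal complement
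of $V\ox\Delta\ox1$. Hence
\begin{equation}\label{compression}
(\hat P\Psi,\Psi)\ =\ p .
\end{equation}

\begin{prop}\label{P-bounds}
One has
\[
p\ \leq\ \frac32\big(\Omega_\lambda-|\lambda|^2\big)\qquad\text{and}\qquad
p\ \leq\ \frac34\big(\Omega_\lambda+c\big).
\]
\end{prop}

\begin{proof}
The first inequality follows from \eqref{compression} and Lemma~\ref{tensor}.
For the second, decompose $V\ox\Sigma$ into $\g$-isotypic components, and suppose
that $\Psi$ has a non zero projection to the component of highest weight $\mu$.
By \eqref{invariance} and \eqref{y-split}, $\psi\ox W$ is an $\h$-submodule
isomorphic to $W$, and it contains $\Psi$. Thus $\vrho_\h$ is an $\h$-weight of
$V_\mu$, which forces
\[
|\mu|\ \geq\ |\vrho_\h| .
\]
On the other hand, $V_\mu\subset V_\lambda^*\ox V_\vrho$ implies
$V_\lambda\subset V_\mu^*\ox V_\vrho$. So Lemma~\ref{tensor}, with $\mu$ in place
of $\lambda$, gives
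\[
\Omega_\lambda\ \geq\ |\mu|^2-4\lan\mu,\vrho\ran+3|\vrho|^2
\ =\ 3|\mu|^2-2\Omega_\mu+3|\vrho|^2 .
\]
On the component under consideration, we conclude that
\[
4\hat P\ =\ 2\Omega_\lambda+6|\vrho|^2-2\Omega_\mu
\ \leq\ 3\Omega_\lambda+3|\vrho|^2-3|\mu|^2\ \leq\ 3(\Omega_\lambda+c).
\]
It remains to sum over the components and to apply \eqref{compression}.
\end{proof}

\subsection{The contribution of the isotropy algebra}\label{isotropy}
Near $t=1/2$, it is not enough to estimate $P$ and $C$ separately. Decompose
$\h=\bigoplus\h_k$ orthogonally into its center and its simple ideals, choose
the basis $X_a$ accordingly, and denote by $(g\vrho)_k$ the orthogonal
projection of $g\vrho$ to $\h_k$. Let $\vrho_k$ be the half sum of the positive
roots of $\h_k$, and define
\begin{gather*}
r_k:=|\vrho_k|^2,\qquad
s_k:=\frac18\sum_{X_a\in\h_k}\sum_j\big|[X_a,Z_j]\big|^2,\\
\gamma_k:=\sum_{X_a\in\h_k}\|Y(X_a)\psi\|^2,\qquad
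m_k:=\big(\Op(|(g\vrho)_k|^2)\Psi,\Psi\big).
\end{gather*}
Then $\sum r_k=|\vrho_\h|^2$, $\sum s_k=\Scal^0/8$ and $\sum\gamma_k=\gamma$.

\begin{prop}\label{key}
For arbitrary real numbers $\sigma$ and $a_k$,
\[
\Omega_\lambda-\frac23(1+\sigma)\,p+\sigma^2|\vrho|^2\ \geq\
\sum_k\Big[\frac23\,a_k\gamma_k-(a_k^2+2\sigma a_k)\,m_k\Big].
\]
\end{prop}

\begin{proof}
Set $\eta(g)=\sigma\,g\vrho+\sum a_k(g\vrho)_k$. By \eqref{pointwise},
\[
2i\pi(g\vrho)+2i\pi(\eta(g))\ \leq\ \Omega_\lambda+|\eta(g)|^2
\ =\ \Omega_\lambda+\sigma^2|\vrho|^2
+\sum_k(a_k^2+2\sigma a_k)\,|(g\vrho)_k|^2 .
\]
Apply $\Op$ and take the expectation value in $\Psi$. The operator
$\Op(i\pi(g\vrho))=\hat P/3$ contributes $p/3$. By Lemma~\ref{symbols}~(1),
\[
\Op\big(i\pi((g\vrho)_k)\big)\ =\ \frac13\sum_{X_a\in\h_k}\pi(X_a)\ox y(X_a),
\]
and this contributes $\gamma_k/3$ by \eqref{y-split} and \eqref{invariance}.
\end{proof}

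\noindent
We need an upper bound for $m_k$ when $r_k$ is small compared with $s_k$, and a
lower bound in the opposite case. Put $u_k:=s_k/(3r_k)$ if $\h_k$ is simple, and
$u_k:=\infty$ for the center.

\begin{lem}\label{moments}
\begin{enumerate}
\item[]
\item For every $k$, one has $9m_k\leq\gamma_k+6s_k+21r_k$.
\item If $\h_k$ is simple, then $\gamma_k\leq2(1+u_k)s_k$ and
$m_k\geq r_k-s_k+\gamma_k/12$.
\end{enumerate}
\end{lem}

\begin{proof}
All sums over $a$ are restricted to $X_a\in\h_k$. Set
$n_k:=\sum_a(\Op(w_{X_a})\Psi,\Psi)$. By \eqref{y-split},
$\sum_a\|y(X_a)\Psi\|^2=\gamma_k+3r_k$, so Lemma~\ref{symbols}~(2) yields
\begin{equation}\label{m-n}
9m_k\ =\ \gamma_k+3r_k+3n_k .
\end{equation}
The Freudenthal--de Vries formula for $\h_k$ states that
$\sum_a\|\ad X_a|_\h\|^2=24r_k$. Hence $\sum_a\|\ad X_a\|^2=8s_k+24r_k$, and
Lemma~\ref{symbols}~(4) gives $n_k\leq2s_k+6r_k$. This proves (1).

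Now let $\h_k$ be simple, of dimension $d$ and with highest root $\theta$. In the
rest of the proof, weights and modules refer to $\h_k$. Let $\nu$ run through
the weights of $\m\ox\mathbb C$, with multiplicities, and $\alpha$ through all
roots. Invariant forms on $\h_k$ are proportional, so for $U$ in its Cartan
subalgebra
\begin{equation}\label{traces}
\sum_\nu\lan\nu,U\ran^2=\frac{8s_k}{d}\,|U|^2,\qquad
\sum_\alpha\lan\alpha,U\ran^2=\frac{24r_k}{d}\,|U|^2 .
\end{equation}
Let $V_\beta^*$ be an irreducible summand of $\Delta$. Each weight of $\Delta$ is
half of a sum containing one member of every pair $\pm\nu$. Consequently,
\begin{equation}\label{spin-weights}
\lan\beta,U\ran\ \leq\ \frac14\sum_\nu|\lan\nu,U\ran| .
\end{equation}
We use this twice. If $\nu$ belongs to an irreducible summand of
$\m\ox\mathbb C$ with highest weight $\kappa$, then
$2|\lan\nu,\vrho_k\ran|\leq2\lan\kappa,\vrho_k\ran$, and this is at most the
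Casimir eigenvalue of the summand. The Casimir operator has trace $8s_k$ on
$\m$, so $\sum_\nu|\lan\nu,\vrho_k\ran|\leq4s_k$. Next,
$2\lan\nu,\theta\ran/|\theta|^2$ is an integer, whence
$|\lan\nu,\theta\ran|\leq2\lan\nu,\theta\ran^2/|\theta|^2$. Thus
\eqref{traces} and \eqref{spin-weights} imply
\[
\lan\beta,\vrho_k\ran\ \leq\ s_k,\qquad
\lan\beta,\theta\ran\ \leq\ \frac{4s_k}{d}.
\]
Since $\beta$ is dominant, it follows that
\[
\frac{24r_k}{d}|\beta|^2\ =\ 2\sum_{\alpha>0}\lan\alpha,\beta\ran^2
\ \leq\ 4\lan\theta,\beta\ran\lan\vrho_k,\beta\ran\ \leq\ \frac{16s_k^2}{d},
\]
that is, $|\beta|^2\leq2u_ks_k$. All Casimir eigenvalues
$|\beta|^2+2\lan\beta,\vrho_k\ran$ on $\Delta$ are therefore at most
$2(1+u_k)s_k$, and so is $\gamma_k$.

Finally, $\Sigma$ is a sum of $\h_k$-modules $V_\beta^*\ox V_{\vrho_k}$. By
Lemma~\ref{tensor} for $\h_k$, its Casimir operator is at least $3r_k-4s_k$.
Lemma~\ref{symbols}~(3) then shows that
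$\sum_a(\xi_{X_a}^2+w_{X_a})\geq3r_k-4s_k$ at every point of $K$. Hence
$m_k+n_k\geq3r_k-4s_k$, and eliminating $n_k$ by \eqref{m-n} gives the lower
bound for $m_k$.
\end{proof}

\section{The first eigenvalue of $D^t$}\label{estimates}\noindent
We keep Assumption~\ref{standing}. The number $\Lambda(t)$ is the minimum, over
all blocks and all unit vectors $\psi$ in them, of
\begin{equation}\label{q}
q(t)\ :=\ \|D^t\psi\|^2\ =\ \Omega_\lambda-2\tau p-\tau^2\gamma+9t^2c .
\end{equation}
Since $\gamma\geq0$, both $q(t)-9t^2c$ and $q(t)-9(1-t)^2c$ are concave functions
of $t$.

\subsection{An estimate in terms of Kostant's constant}
The number $t_0=(\sqrt{13}-1)/6$ is the positive solution of $9t^2=3(1-t)$. The
corresponding parameter $\tau_0=3t_0-1\in(0,1/3)$ satisfies
$\tau_0^2+3\tau_0=1$.

\begin{thm}\label{thm-A}
On every compact normal homogeneous spin manifold,
\[
\Lambda(t)\ \geq\ \begin{cases}
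9t^2\,c, & 0\leq t\leq t_0,\\
3(1-t)\,c, & t_0\leq t\leq2/3,\\
9(1-t)^2\,c, & 2/3\leq t\leq1 .
\end{cases}
\]
For $0<t\leq t_0$, equality holds if and only if there is a non zero constant
spinor. For $2/3\leq t\leq1$, it holds if and only if $\Scal^0=0$ and there is a
non zero $\nabla^1$-parallel spinor.
\end{thm}

\begin{proof}
\emph{The first interval.} The first inequality of Proposition~\ref{P-bounds}
and $\gamma\leq\Omega_\lambda$ give
\[
q(t_0)-9t_0^2c\ \geq\ (1-3\tau_0-\tau_0^2)\,\Omega_\lambda+3\tau_0|\lambda|^2
\ =\ 3\tau_0|\lambda|^2 .
\]
As $q(0)\geq0$, concavity yields $q(t)\geq9t^2c$ on $[0,t_0]$, with strict
inequality if $t>0$ and $\lambda\neq0$. If $\lambda=0$, then
$\Omega_\lambda=p=\gamma=0$ and equality holds.

\emph{The second interval.} Put $w:=c-\gamma=\frac14\|T\psi\|^2$, and write
\eqref{q} as
\[
q(t)-3(1-t)c\ =\ L(\tau)+\tau^2w,\qquad
L(\tau):=\Omega_\lambda-2\tau p+(3\tau-1)c .
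\]
For $\tau_0\leq\tau\leq1/3$, Proposition~\ref{P-bounds} and
$\Omega_\lambda\geq\gamma$ give
\[
L(\tau)\ \geq\ (1-3\tau)(\Omega_\lambda-c)\ \geq\ -(1-3\tau)w\ \geq\ -\tau^2w .
\]
The two inequalities of Proposition~\ref{P-bounds} imply $L(1/3)\geq0$ and
$L(2/3)\geq0$. Since $L$ is affine, $L\geq0$ on $[1/3,2/3]$. For
$2/3\leq\tau\leq1$, interpolate between $L(2/3)\geq0$ and $L(2)=q(1)-4w$ to get
\begin{equation}\label{interpolate}
L(\tau)+\tau^2w\ \geq\ \frac{3\tau-2}{4}\,q(1)+(1-\tau)(2-\tau)\,w\ \geq\ 0 .
\end{equation}

\emph{The third interval.} For $\tau=1$, inequality \eqref{interpolate} reads
$q(2/3)\geq c+\frac14q(1)$. By concavity,
\[
q(t)\ \geq\ 9(1-t)^2c+\frac14\,q(1)\qquad\text{for }2/3\leq t\leq1 .
\]
This proves the estimate. Equality forces $D^1\psi=0$, hence
$D^{2/3}\psi=\frac12T\psi$ and $q(2/3)=w$. Now compute
$\sum_A\|(\pi(E_A)+y(E_A))\Psi\|^2$ once by Lemma~\ref{tensor} and once by
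\eqref{y-split}:
\[
\Omega_\lambda+3|\vrho|^2-2p\ =\ \|\nabla^1\psi\|^2+\frac14\Scal^0
+3|\vrho_\h|^2 .
\]
Inserting this into \eqref{q}, we recover an instance of the
Schr\"odinger--Lichnerowicz formula with torsion,
\[
q(2/3)\ =\ \|\nabla^1\psi\|^2+\frac14\Scal^0+w .
\]
Thus $\nabla^1\psi=0$ and $\Scal^0=0$. Conversely, these two conditions imply
$D^t\psi=\frac32(1-t)T\psi$ and $C=0$, so that $q(t)=9(1-t)^2c$.
\end{proof}

\begin{cor}\label{ranges}
Let $M$ be non flat. Then $D^t$ is invertible for $0<t<1$, and
$\Lambda(t)\geq c$ for $1/3\leq t\leq2/3$. For every other real $t$, the
respective statement fails on some non flat normal homogeneous space.
\end{cor}

\begin{proof}
Only the last sentence needs an argument. For $t\notin(0,1)$, there is a normal
Berger sphere on which $D^t$ has a kernel (Section~\ref{Berger}). On
$M=G=\SU(N)$, one has $\Lambda(t)=f(t)c<c$ for $t\in(0,1/3)\cup(2/3,1)$
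(Section~\ref{groups}).
\end{proof}

\subsection{The optimal coefficient}
Recall the function $f$ from \eqref{def-f}, and set
\[
\epsilon(t)\ :=\ \begin{cases}
0, & t\in[0,t_0]\cup[2/3,1],\\
3/16, & t_0<t\leq1/2,\\
1, & 1/2<t<2/3 .
\end{cases}
\]

\begin{thm}\label{thm-B}
On every compact normal homogeneous spin manifold and for all $t\in[0,1]$,
\[
\Lambda(t)\ \geq\ f(t)\,c-\epsilon(t)\,\Scal^0 .
\]
For no $t\in[0,1]$ can $f(t)$ be replaced by a larger constant independent of
$M$, whatever value is given to $\epsilon(t)$.
\end{thm}

\begin{proof}
Assume first that $4/9\leq t\leq5/9$, and put $\sigma:=9t-4\in[0,1]$. Then
$\tau=(1+\sigma)/3$ and $9t^2-\sigma^2=f(t)$. Insert Proposition~\ref{key} into
\eqref{q} and use $|\vrho|^2=c+\sum r_k$. This gives
\[
q(t)\ \geq\ f(t)\,c-\sum_kR_k,\qquad
R_k:=\sigma^2r_k+\Big(\tau^2-\frac23a_k\Big)\gamma_k+(a_k^2+2\sigma a_k)\,m_k .
\]
We are free to choose $a_k$ separately for each ideal, and we drop the index $k$.
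Lemma~\ref{moments} provides three bounds:
\begin{enumerate}
\item[(i)] If the ideal is simple and $a=-\sigma$, then
$R\leq\sigma^2s+\big(\tau^2+\frac23\sigma-\frac1{12}\sigma^2\big)\cdot2(1+u)s$.
\item[(ii)] If the ideal is simple and $a=0$, then
$R\leq\sigma^2r+2\tau^2(1+u)s$.
\item[(iii)] If $a>0$ and $(1+\sigma)^2+a^2+2\sigma a\leq6a$, then
$R\leq\sigma^2r+\frac19(a^2+2\sigma a)(6s+21r)$.
\end{enumerate}
In (iii), the condition on $a$ says that $\gamma$ has a non positive coefficient
after Lemma~\ref{moments}~(1) has been inserted. It is satisfied by $a=1/2$ for
$\sigma\leq1/2$, and by $a=2$ for $\sigma\leq1$. All three bounds increase with
$\sigma\in[0,1]$, so it suffices to evaluate them at $\sigma=1/2$ and
$\sigma=1$.

For $\sigma\leq1/2$ we apply (i), (ii) or (iii) according to the size of $u$:
\[
R\ \leq\ s\cdot\begin{cases}
\frac14+\frac98(1+u), & u\leq\frac19,\\[1mm]
\frac1{12u}+\frac12(1+u), & \frac19\leq u\leq1,\\[1mm]
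\frac12+\frac2{3u}, & 1\leq u\leq\infty .
\end{cases}
\]
In all cases $R\leq\frac32s$, hence $\sum R_k\leq\frac3{16}\Scal^0$. For
$\sigma\leq1$ we obtain in the same way
\[
R\ \leq\ s\cdot\begin{cases}
1+\frac{37}{18}(1+u), & u\leq\frac19,\\[1mm]
\frac1{3u}+\frac89(1+u), & \frac19\leq u\leq6,\\[1mm]
\frac{16}3+\frac{59}{9u}, & 6\leq u\leq\infty .
\end{cases}
\]
In all cases $R\leq7s$, hence $\sum R_k\leq\Scal^0$. This proves the estimate on
$[4/9,5/9]$.

On each of the intervals $[0,4/9]$ and $[5/9,1]$, the function $q(t)-f(t)c$ is
concave, and it is non negative at $t=0$ and $t=1$. It is therefore at least
$-\frac3{16}\Scal^0$ on the first interval and at least $-\Scal^0$ on the
second. Where $\epsilon(t)=0$, the estimate is Theorem~\ref{thm-A}. Optimality
follows from Section~\ref{groups}, where we exhibit spaces with $\Scal^0=0$ and
$\Lambda(t)/c\to f(t)$.
\end{proof}

\subsection{The Riemannian Dirac operator}

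\begin{cor}\label{Riemannian}
For $0\leq t\leq1/2$, one has $\Lambda(t)\geq\frac14f(t)\|T\|^2$. The Riemannian
Dirac operator satisfies
\[
\Lambda(1/2)\ \geq\ \frac12\|T\|^2+\frac1{16}\Scal^0
\ =\ \frac13\Scal-\frac{13}{48}\Scal^0 .
\]
The coefficients of $\|T\|^2$ are best possible. If $\h$ is abelian, then in
addition $\Lambda(1/2)\geq\frac{23}{12}\,c$.
\end{cor}

\begin{proof}
The first two inequalities follow from Theorem~\ref{thm-B} and
\eqref{constants}, because $f\geq3/2$ on $[t_0,1/2]$. They are optimal because
$c=\|T\|^2/4$ for the examples of Section~\ref{groups}. If $\h$ is abelian, it
lies in a Cartan subalgebra of $\g$. Then $c=|\vrho|^2$, and
\eqref{invariance} gives $\gamma\leq|\lambda|^2$. With
$p\leq3\lan\lambda,\vrho\ran$ we obtain
\[
q(1/2)\ \geq\ \frac34|\lambda|^2-|\lambda|\,|\vrho|+\frac94|\vrho|^2
\ \geq\ \frac{23}{12}|\vrho|^2 .\qedhere
\]
\end{proof}

\begin{NB}\label{open}
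We conjecture that $\Lambda(t)\geq f(t)\,c$ holds for all $t\in[0,1]$.
Theorem~\ref{thm-B} proves this if $t\notin(t_0,2/3)$ or if $\Scal^0=0$; the
remaining cases are left open. At $t=1/2$, the conjecture reads
$\Lambda(1/2)\geq2c=\frac14\Scal+\frac18\|T\|^2$. Averaging Theorem~\ref{thm-B}
and the Lichnerowicz bound $\frac14\Scal=\frac32c+\frac1{16}\Scal^0$ with weights
$\frac14$ and $\frac34$ gives $\Lambda(1/2)\geq\frac{13}8c$. So the best universal
constant lies between $13/8$ and $2$.
\end{NB}

\section{Examples}\label{examples}

\subsection{The special unitary groups}\label{groups}
Let $M=G=\SU(N)$ with $\lan X,Y\ran=-\mathrm{tr}(XY)$. Here $\Scal^0=0$, $C=0$,
$P=\hat P$ and $c=|\vrho|^2=N(N^2-1)/12$. We write weights as vectors in $\R^N$
modulo $(1,\ldots,1)$, so that $\vrho=(N-1,\ldots,1,0)$. For $x\in[0,1]$ and
$b\in\R$, define
\begin{equation}\label{weights}
\mu_j\ :=\ \lfloor(1-x)(N-j)+b\rfloor,\qquad\lambda\ :=\ \vrho-\mu .
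\end{equation}
Consecutive entries of $\mu$ differ by $0$ or $1$. Hence $\lambda$ and $\mu$ are
both dominant, and $|\lambda-x\vrho|^2\leq N$. Since $V_\vrho$ is the Cartan
product of $V_\lambda$ and $V_\mu$, the module $V_\mu$ occurs in
$V_\lambda^*\ox V_\vrho$. On this component,
$2\hat P=\Omega_\lambda+3|\vrho|^2-\Omega_\mu=6\lan\lambda,\vrho\ran$, and
Proposition~\ref{square} becomes
\begin{equation}\label{group-eigenvalue}
(D^t)^2\ =\ |\lambda|^2-2(9t-4)\lan\lambda,\vrho\ran+9t^2|\vrho|^2 .
\end{equation}
After division by $c$, this converges for $N\to\infty$ to
\[
f_x(t)\ :=\ x^2-2(9t-4)x+9t^2 .
\]
The minimum of $f_x(t)$ over $x\in[0,1]$ is $f(t)$. Together with the lower bound
of Theorem~\ref{thm-B}, this shows $\Lambda(t)/c\to f(t)$ for all $t\in[0,1]$.
For $t\leq4/9$ and for $t\geq5/9$, the weights $\lambda=0$ and $\lambda=\vrho$,
respectively, give $\Lambda(t)=f(t)c$ for every $N$.

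\subsection{The full flag manifolds}
Now let $H$ be a maximal torus of $\SU(N)$. Then $M$ is spin, it has dimension
$N^2-N$, the constant $c$ is unchanged, and
\[
\Scal^0\ =\ 2N(N-1)\ =\ \frac{24\,c}{N+1},\qquad
\Scal\ =\ 6c\,\frac{N+2}{N+1}.
\]
The bound $\frac{23}{12}c$ of Corollary~\ref{Riemannian} is larger than
Friedrich's for all $N\geq5$. Moreover, Theorem~\ref{thm-B} is asymptotically
sharp on these spaces.

\begin{prop}
On the full flag manifold of $\SU(N)$, one has $\Lambda(t)/c\to f(t)$ as
$N\to\infty$, for every $t\in[0,1]$. In particular,
$\Lambda(1/2)/\Scal\to1/3$.
\end{prop}

\begin{proof}
Since $\Scal^0/c\to0$, only an upper bound is needed. Fix an irrational
$x\in(0,1)$. As $b$ increases in \eqref{weights}, the entries $\mu_j$ jump one at
a time, so we can choose $b$ such that $N$ divides $\sum\mu_j$. Then $\mu$ lies
in the root lattice, and $V_\mu\subset V_\lambda^*\ox\Sigma$ contains a unit
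vector $\Phi$ of weight zero. As $\h$ is abelian, $y_\h=0$ and
$\Phi\in(V\ox\Delta)^H\ox W$.

Put $\gamma=\sum\|Y(X_a)\Phi\|^2$. The proofs of Proposition~\ref{key} and
Lemma~\ref{moments}~(1) apply to $\Phi$ in place of $\Psi$, with
$p=(\hat P\Phi,\Phi)=3\lan\lambda,\vrho\ran$. Indeed, for abelian $\h$ they only
use $y(X)\Phi=Y(X)\Phi=-\pi(X)\Phi$ for $X\in\h$. The choice $\sigma=x$, $a=2$
gives
\[
N\ \geq\ |\lambda-x\vrho|^2\ \geq\ \frac43\gamma
-\frac89\Big(\gamma+\frac34\Scal^0\Big)\ =\ \frac49\gamma-\frac23\Scal^0 .
\]
Hence $\gamma=O(N^2)=o(c)$. Let
$\hat D^t=\sum_AE_A\cdot(\pi(E_A)+t\,y(E_A))$ be the Dirac operator of the group,
acting on $V\ox\Sigma$. Separating the terms that contain an $X_a$, one finds
\[
\hat D^t\Phi\ =\ (D^t\ox\varepsilon)\Phi+\tau\sum_a\big(Y(X_a)\ox X_a\big)\Phi .
\]
The Hermitian operators $Y(X_a)\ox X_a$ anticommute pairwise, so the last sum has
length $\sqrt\gamma$. Therefore
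$\sqrt{\Lambda(t)}\leq\|\hat D^t\Phi\|+|\tau|\sqrt\gamma$, where
$\|\hat D^t\Phi\|^2$ is given by \eqref{group-eigenvalue}. We conclude that
$\limsup\Lambda(t)/c\leq f_x(t)$, and take the infimum over $x$.
\end{proof}

\subsection{Berger spheres and lens spaces}\label{Berger}
The Riemannian Dirac spectrum of the Berger spheres is due to N.~Hitchin
\cite{Hit74}. We need two eigenvalues for general $t$. Let
$G=\SU(2)\times S^1$, with Lie algebra spanned by $e_1,e_2,e_3$ and a central
element $e_0$ of period $2\pi$, where $[e_1,e_2]=2e_3$ cyclically. Let $H$ be the
circle generated by $e_3+e_0$. For $0<\ell\neq1$, take the invariant form $Q$ for
which this basis is orthogonal, $e_1,e_2,e_3$ have length one, and
$Q(e_0,e_0)=(\ell^{-2}-1)^{-1}$. Then
\[
Z_1=e_1,\qquad Z_2=e_2,\qquad Z_3=\ell e_3-(\ell^{-1}-\ell)e_0
\]
is an orthonormal basis of $\m$. The resulting metric on $S^3$ is naturally
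reductive with $c=1$, and $Q$ is positive definite precisely for $\ell<1$. For
$\ell=1$ we take $M=G=\SU(2)$, for which the eigenvalues below remain valid.

Choose $\Delta$ such that $Z_1\cdot Z_2\cdot Z_3=1$. Then $T=-2\ell$ and
$Y(e_3+e_0)=-Z_3$. Let $V_{k,j}$ be the irreducible module of dimension $k+1$ on
which $e_0$ acts by $ij$. For $V_{0,1}$, condition \eqref{invariance} means
$Z_3\cdot\psi=i\psi$. Since $e_r\mapsto-Z_r$ is the standard representation of
$\mathfrak{su}(2)$, the space $V_{1,0}\ox\Delta$ contains a vector with
$\pi(e_r)\psi=Z_r\cdot\psi$ for $r=1,2,3$, and this vector satisfies
\eqref{invariance} as well. On these two spinors, $D^t$ has the eigenvalues
\[
\ell^{-1}+\tau\ell\qquad\text{and}\qquad-2+\tau\ell .
\]
So $D^t$ has a kernel for $\ell=|\tau|^{-1/2}$ if $t<1/3$, and for $\ell=2/\tau$
if $t>1/3$. For $t\notin(0,1)$ these values satisfy $\ell\leq1$, so the metric is
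normal. This completes the proof of Corollary~\ref{ranges}.

For $t\in(0,1)\setminus\{1/3\}$ we get $\ell>1$, which shows that
Theorem~\ref{thm-A} fails for general naturally reductive metrics. It fails at
$t=1/3$ too, because of the eigenvalue $\ell^{-1}$. In particular, the Casimir
operator $\Omega_\g=(D^{1/3})^2-c$ can have negative eigenvalues even if $Q$ is
negative only on an abelian summand, contrary to the second alternative in
\cite[Lemma 3.5]{Agr03} (numbering of the preprint).

In \cite{Agr03}, the bound \eqref{Agricola} is stated for naturally reductive
spaces with $\Omega_\g\geq0$. This hypothesis does not suffice for $1/3<t<1$.
Take $\ell=2/\tau$ and divide the Berger sphere by the cyclic subgroup of $S^1$
of some order $N\geq\ell$, lifted trivially to $\mathrm{Spin}(\m)$. The modules
$V_{k,j}$ that contribute satisfy $N\mid j$ and $|j|\leq k+1$, and on them
\[
\Omega_\g\ =\ k(k+2)+(\ell^{-2}-1)j^2 .
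\]
This is non negative for $|j|\leq k$, and it equals $j^2/\ell^2-1\geq0$ for
$|j|=k+1$. Thus $\Omega_\g\geq0$ on the lens space, while $D^t$ still has a kernel
in the block of $V_{1,0}$.

\begin{thebibliography}{ABK13}

\bibitem[Afe22]{Afe22} S.~Afentoulidis-Almpanis, \emph{Noncubic Dirac operators
for finite dimensional modules}, arXiv:2209.12033.

\bibitem[Agr03]{Agr03} I.~Agricola, \emph{Connections on naturally reductive
spaces, their Dirac operator and homogeneous models in string theory}, Comm.
Math. Phys. \textbf{232} (2003), 535--563; arXiv:math/0202094.

\bibitem[Agr06]{Agr06} I.~Agricola, \emph{The Srn\'{\i} lectures on
non-integrable geometries with torsion}, arXiv:math/0606705.

\bibitem[ABK13]{ABK13} I.~Agricola, J.~Becker-Bender and H.~Kim, \emph{Twistorial
eigenvalue estimates for generalized Dirac operators with torsion}, Adv. Math.
\textbf{243} (2013), 296--329.

\bibitem[AF04]{AF04} I.~Agricola and Th.~Friedrich, \emph{On the holonomy of
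connections with skew-symmetric torsion}, Math. Ann. \textbf{328} (2004),
711--748.

\bibitem[AFK08]{AFK08} I.~Agricola, Th.~Friedrich and M.~Kassuba,
\emph{Eigenvalue estimates for Dirac operators with parallel characteristic
torsion}, Differential Geom. Appl. \textbf{26} (2008), 613--624.

\bibitem[Bis89]{Bis89} J.-M.~Bismut, \emph{A local index theorem for non K\"ahler
manifolds}, Math. Ann. \textbf{284} (1989), 681--699.

\bibitem[Fri80]{Fri80} Th.~Friedrich, \emph{Der erste Eigenwert des
Dirac-Operators einer kompakten Riemannschen Mannigfaltigkeit nichtnegativer
Skalarkr\"ummung}, Math. Nachr. \textbf{97} (1980), 117--146.

\bibitem[Goe99]{Goe99} S.~Goette, \emph{Equivariant $\eta$-invariants on
homogeneous spaces}, Math. Z. \textbf{232} (1999), 1--42.

\bibitem[Goe07]{Goe07} S.~Goette, \emph{Vafa--Witten estimates for compact
symmetric spaces}, Comm. Math. Phys. \textbf{271} (2007), 839--851.

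\bibitem[Hit74]{Hit74} N.~Hitchin, \emph{Harmonic spinors}, Adv. Math.
\textbf{14} (1974), 1--55.

\bibitem[Kos97]{Kos97} B.~Kostant, \emph{Clifford algebra analogue of the
Hopf--Koszul--Samelson theorem, the $\rho$-decomposition
$C(\g)=\mathrm{End}\,V_\rho\ox C(P)$, and the $\g$-module structure of
$\bigwedge\g$}, Adv. Math. \textbf{125} (1997), 275--350.

\bibitem[Kos99]{Kos99} B.~Kostant, \emph{A cubic Dirac operator and the emergence
of Euler number multiplets of representations for equal rank subgroups}, Duke
Math. J. \textbf{100} (1999), 447--501.

\bibitem[LT12]{LT12} A.~Lai and K.~Teh, \emph{Dirac spectrum and spectral action
of $\SU(3)$}, arXiv:1209.3812.

\bibitem[Lie73]{Lie73} E.~H.~Lieb, \emph{The classical limit of quantum spin
systems}, Comm. Math. Phys. \textbf{31} (1973), 327--340.

\bibitem[Mil05]{Mil05} J.-L.~Milhorat, \emph{The first eigenvalue of the Dirac
operator on compact spin symmetric spaces}, arXiv:math/0501410.

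\bibitem[Mil19]{Mil19} J.-L.~Milhorat, \emph{The first eigenvalue of the Dirac
operator on compact outer spin symmetric spaces}, arXiv:1909.08283.

\bibitem[Sim80]{Sim80} B.~Simon, \emph{The classical limit of quantum partition
functions}, Comm. Math. Phys. \textbf{71} (1980), 247--276.

\bibitem[Tuy87]{Tuy87} G.~M.~Tuynman, \emph{Quantization: towards a comparison
between methods}, J. Math. Phys. \textbf{28} (1987), 2829--2840.

\end{thebibliography}

\end{document}
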